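# Rank-preserving induced copies of tree posets, with an optimal error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a tree poset with $t$ elements and $k$ ranks. We prove that, for large $n$, every family of more than $(k-1+C_kt/n)\binom{n}{\lfloor n/2\rfloor}$ subsets of $[n]$ contains an induced copy of $T$ in which elements of equal rank are sets of equal size. The order $t/n$ of the error term is best possible. Gerbner, Methuku, Nagy, Patkós and Vizer had found weak rank-preserving copies of trees of height two and of monotone trees of height three, with error term $O_T(\sqrt{\log n/n})$. Our result also improves the error term in the Boehnlein–Jiang theorem on induced trees to $O(1/n)$.

## 1. Introduction

Write $N=\binom{n}{\lfloor n/2\rfloor}$. A *weak copy* of a poset $P$ in $\mathcal F\subseteq 2^{[n]}$ is an injection $\phi:P\to\mathcal F$ such that $x\le y$ implies $\phi(x)\subseteq\phi(y)$. The copy is *induced* if the converse also holds. A *rank function* is an integer function on $P$ that increases by one along each cover relation. A copy is *rank-preserving* if elements of equal rank go to sets of equal size. Let $La(n,P)$, $La^*(n,P)$ and $La_{rp}(n,P)$ be the largest sizes of families with no weak copy, no induced copy, and no weak rank-preserving copy, respectively.

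A *tree poset* is a poset whose Hasse diagram is a tree. It has a rank function, unique up to an additive constant. The number of ranks equals the height if all minimal elements, or all maximal elements, have the same rank. This includes trees of height two, trees whose maximal chains all have the same length, and *monotone* trees (those with a unique minimal or a unique maximal element).

### Previous results

Let $T$ be a tree poset of height $k$ with $t$ elements.

* **Weak copies.** Bukh [3] proved $La(n,T)=(k-1+O_T(1/n))N$. Griggs and Lu [8] obtained error terms linear in $t$ for trees of height two and for batons.
* **Induced copies.** Boehnlein and Jiang [2] proved $La^*(n,T)=(k-1+o(1))N$. Their error term, as recorded in [9], is $O_T(\sqrt{\log n/n})$. Carroll and Katona [4] obtained $O(1/n)$ for the three-element fork. Jiang, Longbrake, Spiro and Yepremyan [9] proved, among other results, that $(k-1+\varepsilon)N$ sets span $\Omega_{T,\varepsilon}(n^{t-1}N)$ induced copies. These general theorems do not control the sizes of the sets in a copy.
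* **Rank-preserving copies.** Nagy [11] introduced size restrictions. He proved a general bound $O_P(N)$, and sharp asymptotics for some special posets, including forks and batons. Gerbner, Methuku, Nagy, Patkós and Vizer [6, Theorems 1.2 and 1.3] proved
$$La_{rp}(n,T)=\Big(k-1+O_T\big(\sqrt{\log n/n}\big)\Big)N$$
when $k=2$, and when $k=3$ and $T$ is monotone.

To our knowledge, the leading term of $La_{rp}(n,T)$ was not known for general trees of height three or more. The recent work [1] on graded posets of height $k$ concerns families inside $k$ consecutive layers, where every copy preserves ranks automatically.

### New results

Call $c:T\to[k]$ *increasing* if $x<y$ implies $c(x)<c(y)$. A *$c$-embedding* is a map $\phi:T\to\mathcal F$ such that, for some integers $\ell_1<\dots<\ell_k$ and all $x,y\in T$,
$$\phi(x)\subseteq\phi(y)\iff x\le y,\qquad |\phi(x)|=\ell_{c(x)}.$$

**Theorem 1.** *For every $k\ge2$ there is a constant $C_k$ with the following property. Let $T$ be a tree poset with $t$ elements, let $c:T\to[k]$ be increasing, and let $n\ge n_0(k,t)$. Then every $\mathcal F\subseteq2^{[n]}$ with*
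$$|\mathcal F|>\Big(k-1+\frac{C_kt}{n}\Big)N$$
*admits a $c$-embedding of $T$.*

**Corollary 2.** *Let $T$ be a tree poset with $t\ge2$ elements, and let $n$ be large in terms of $t$.*

1. *If $T$ has $k$ ranks, then $La_{rp}(n,T)=(k-1+O_k(t/n))N$. The same holds if only induced rank-preserving copies are forbidden.*
2. *If $T$ has height $k$, then $La^*(n,T)=(k-1+O_k(t/n))N$.*
3. *(Nagy's coloured problem.) Colour the elements of $T$, and draw an arrow $i\to j$ if some element of colour $i$ is strictly below one of colour $j$. Suppose this digraph is acyclic and its longest directed path has $k$ vertices. Forbid the copies of $T$ in which equally coloured elements have equal sizes. Then the extremal size is $(k-1+O_k(t/n))N$, for both weak and induced copies.*

If the digraph in part 3 has a directed cycle, no such copy exists at all.

*Proof.* Apply Theorem 1. In part 1, let $c$ be the rank function. In part 2, let $c(x)$ be the size of a longest chain with top $x$. In part 3, let $c(x)$ be the number of vertices of a longest directed path ending at the colour of $x$. In each case the $k-1$ middle layers contain no forbidden copy, and they have $(k-1-O_k(1/n))N$ members. ∎

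The error term in Theorem 1 has the right order in both $n$ and $t$. This follows from the Graham–Sloane construction [7], used in the standard way (cf. [5, 12]).

**Proposition 3.** *Let $2\le k\le t\le n$, and let $T$ be the tree $x_1<\dots<x_{k-1}<y_1,\dots,y_{t-k+1}$. Then $La(n,T)\ge(k-1+(t-O_k(1))/n)N$.*

*Proof.* Take the $k$ middle layers, each of size $(1-O_k(1/n))N$. Keep the lower $k-1$ layers. Split the top layer according to the sum of the elements modulo $n$, and keep the $t-k$ largest classes. In a copy of $T$, the element $x_{k-1}$ would lie in the second highest layer. But each set in that layer has at most $t-k$ proper supersets in the family. ∎

We also obtain a size-preserving version of the supersaturation bound quoted from [9].

**Theorem 4.** *Let $T,c,k,t$ be as in Theorem 1, and let $\varepsilon>0$. There is $\delta>0$ such that, for large $n$, every family of at least $(k-1+\varepsilon)N$ subsets of $[n]$ admits at least $\delta n^{t-1}N$ $c$-embeddings of $T$.*

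### Method

We find a probability distribution on $k$-chains, supported on $k$ fixed layers, whose transitions are well spread. A Markov chain indexed by the tree then gives the embedding.

If no such distribution exists, the minimax theorem gives small witness sets, similar to those in [2, 3]. The difficulty is that the witnesses depend on the $k$ layers, and there are polynomially many choices of layers. We handle this with Katona's cycle method [10]. On a typical circle carrying too many members of $\mathcal F$, we find many chains whose layers vary slowly. Such a sequence of layers is cheap enough to specify that a union bound succeeds.

## 2. Spread chains and witnesses

Fix $k\ge2$ and let $n$ be large. Implied constants depend only on $k$ unless indicated otherwise. Put
$$q=k+4,\qquad g=6q,\qquad K=k(g+1),\qquad R=2k+6,\qquad D=8kgR.$$
Let $\Lambda=\{\ell\in\mathbb Z:|\ell-n/2|\le n^{2/3}/2\}$. By Hoeffding's inequality, at most $2^{n+1}e^{-n^{1/3}/2}\le N/n$ subsets of $[n]$ have size outside $\Lambda$.

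A *type* is a sequence $\tau=(\ell_1<\dots<\ell_k)$ in $\Lambda$. A *chain of type $\tau$* is a chain $F_1\subset\dots\subset F_k$ with $|F_a|=\ell_a$. A *step* is an ordered pair $(a,b)\in[k]^2$ with $|a-b|=1$. Its *gap* is $|\ell_a-\ell_b|$. The step is *short* if its gap is at most $g$, and *long* otherwise.

Write $\Delta_{ab}=F_a\triangle F_b$. For an $\ell_a$-set $A$, let $\Gamma_b(A)$ be the family of all $\ell_b$-subsets of $[n]$ comparable with $A$.

**Definition.** An *$M$-spread chain* in $\mathcal F$ is a random chain $(F_1,\dots,F_k)$ of members of $\mathcal F$, of one fixed type, such that the following hold for every step $(a,b)$ and every $A$ with $\Pr(F_a=A)>0$.

* **(S1)** If the step is short, then $\Pr(y\in\Delta_{ab}\mid F_a=A)\le 1/M$ for all $y\in[n]$.
* **(S2)** If the step is long, then $\Pr(F_b=B\mid F_a=A)\le n^q/|\Gamma_b(A)|$ for all $B\in\Gamma_b(A)$.

**Theorem 5.** *There is $C=C(k)$ such that the following holds for $n\ge n_0(k)$ and $1\le M\le n$. Suppose $\mathcal F\subseteq2^{[n]}$ has no $M$-spread chain.*

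1. *If $M\le\sqrt n$, then $|\mathcal F|\le(k-1+CM/n)N$.*
2. *In all cases, $|\mathcal F|\le\big(k-1+C(M/n)^{1/(k+1)}\big)N$.*

The proof ends in Section 4. It starts with duality.

**Lemma 6.** *Suppose $\mathcal F$ has no $M$-spread chain. For every type $\tau$, step $(a,b)$ and $\ell_a$-set $A$, one can choose a witness set $W=W_{\tau,a,b}(A)$ such that*

* *for a short step, $W\subseteq[n]$ and $|W|\le gM$;*
* *for a long step, $W\subseteq\Gamma_b(A)$ and $|W|\le n^{-q}|\Gamma_b(A)|$;*

*and every chain of type $\tau$ in $\mathcal F$ has a marked step. Here a short step is marked if $\Delta_{ab}$ meets $W_{\tau,a,b}(F_a)$, and a long step is marked if $F_b\in W_{\tau,a,b}(F_a)$.*

*Proof.* Fix $\tau$. If $\mathcal F$ has no chain of this type, take all its witness sets empty. Otherwise, (S1) and (S2) are the conditions $\mathbb Ef\le0$ for the following functions $f$ of a chain:
$$\mathbf 1[F_a=A]\Big(\mathbf 1[y\in\Delta_{ab}]-\frac1M\Big),\qquad \mathbf 1[F_a=A]\Big(\mathbf 1[F_b=B]-\frac{n^q}{|\Gamma_b(A)|}\Big).$$
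The first form is used for short steps and the second for long steps. No distribution satisfies all these conditions. By the minimax theorem, some nonnegative combination of the functions is strictly positive on every chain of type $\tau$ in $\mathcal F$.

For fixed $a,b,A$, denote the coefficients by $\omega(y)$ or $\omega(B)$, and their sum by $\Omega$. For short and long steps respectively, define
$$W=\Big\{y:\omega(y)>\frac{\Omega}{gM}\Big\},\qquad W=\Big\{B:\omega(B)>\frac{n^q\,\Omega}{|\Gamma_b(A)|}\Big\}.$$
The size bounds are immediate.

For any chain, the terms belonging to some step $(a,b)$ have a positive sum. If this step is long, it is marked by definition. If it is short, then $\sum_{y\in\Delta_{ab}}\omega(y)>\Omega/M$. Since $|\Delta_{ab}|\le g$, it is again marked. ∎

## 3. Families of arcs

This section is deterministic. For $r\in\mathbb Z$ and $\ell\in\Lambda$, the *arc* $I(r,\ell)$ is the set $\{r-\ell+1,\dots,r\}\subseteq\mathbb Z_n$. The arcs with right end $r$ form a chain, called *column $r$*. We index columns by integers, with period $n$, and count them per period. Note that
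$$r<r'\ \text{ and }\ \ell'-\ell\ge r'-r\quad\Longrightarrow\quad I(r,\ell)\subsetneq I(r',\ell').\tag{1}$$

Give an arc of length $\ell$ the weight $w(\ell)=\binom n\ell/N$. Write $w(\mathcal I)$ for the total weight of a family $\mathcal I$ of arcs. We have
$$w(\ell)\le1-\frac{v}{n},\qquad\text{where } v=\lfloor|\ell-n/2|\rfloor.\tag{2}$$
Indeed, $\binom n{i+1}/\binom ni\le n/(n+2)$ for $i\ge n/2$. By symmetry, $w(\ell)\le(1+2/n)^{-v}\le(1+2v/n)^{-1}\le1-v/n$.

The arcs of an antichain have distinct left ends and distinct right ends. List them as $I_1,\dots,I_s$ in the cyclic order of their right ends, and put $I_{s+1}=I_1$. The *variation* of the antichain is $\sum_i\big||I_{i+1}|-|I_i|\big|$. It equals twice the sum of the positive differences $|I_{i+1}|-|I_i|$. By (1), every antichain has variation at most $2n$.

Let $m=m(\mathcal I)$ be the maximum number of $k$-chains in $\mathcal I$ that are pairwise disjoint, meaning that no two share an arc. Deleting such a collection leaves no $k$-chain, and so at most $k-1$ arcs in each column. Hence
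$$w(\mathcal I)\le|\mathcal I|\le(k-1)n+km.\tag{3}$$

A *fan* is a collection of $D$ chains of arcs, all of the same type, with an index $p\in[k]$ such that:

* every step involving $p$ is long;
* for each $a\ne p$, the $a$-th arcs of the chains lie in $D$ consecutive columns, one in each.

**Lemma 7.** *Suppose $\mathcal I$ contains no fan and no chain of more than $K$ arcs, and $w(\mathcal I)>(k-1)n$. Put $m=m(\mathcal I)$. Then:*

1. *every arc of $\mathcal I$ has length $n/2+O(m)$;*
2. *$\mathcal I$ can be partitioned into at most $kK$ antichains so that any $s$ arcs from one part have variation $O(m+s)$.*

*Proof.* By (3), $m\ge1$. By Mirsky's theorem, $\mathcal I$ has a partition into at most $K$ antichains. Fix one.

**Step 1: there are few irregular columns.** Delete $m$ disjoint $k$-chains and call the remaining family $\mathcal J$. It has no $k$-chain, and
$$(k-1)n-km<w(\mathcal J)\le|\mathcal J|\le(k-1)n.\tag{4}$$
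Call a column *full* if it contains $k-1$ arcs of $\mathcal J$. By (4), at most $km$ columns are not full. For a full column $r$, let $h_1(r)<\dots<h_{k-1}(r)$ be the lengths of its arcs in $\mathcal J$.

If $r<r'$ are full, then $h_a(r')-h_a(r)\le r'-r-1$. Otherwise, by (1), the $a$ shortest arcs of $\mathcal J$ in column $r$ and the $k-a$ longest in column $r'$ would form a $k$-chain. Summing over successive full columns gives
$$h_a(r')-h_a(r)\le\#\{\text{non-full columns strictly between } r\text{ and }r'\}\tag{5}$$
for all full $r\le r'$.

Thus the total increase of $h_a$ around the circle is at most $km$, and so is its total decrease. In particular, $h_a$ changes value at most $2km$ times, and any two of its values differ by at most $km$.

Call column $r$ *regular* if columns $r-D,\dots,r+D$ are all full and each $h_a$ is constant on them. The preceding bounds show that the number $u$ of irregular columns is $O(m)$.

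If $u>n/2$, then $n=O(m)$, and both conclusions hold with the partition already fixed. So assume $u\le n/2$. For any column $r$, let $r^-\le r\le r^+$ be the nearest regular columns on either side. Both equal $r$ if $r$ is regular.

**Step 2: every arc is close to some $h_a$.** Put $G=D+g$. We claim that for each $I(r,\ell)\in\mathcal I$ there is $a\in[k-1]$ with
$$h_a(r^+)-(r^+-r)-G\ \le\ \ell\ \le\ h_a(r^-)+(r-r^-)+G.\tag{6}$$
Suppose not. The indices violating the right inequality form an initial segment $\{1,\dots,p-1\}$, where $1\le p\le k$. All remaining indices violate the left inequality. For $i=1,\dots,D$, consider the $k$ arcs
$$I\big(r^--i,\,h_a(r^-)\big)\ \ (a<p),\qquad I(r,\ell),\qquad I\big(r^++i,\,h_a(r^+)\big)\ \ (p\le a\le k-1).$$
They belong to $\mathcal I$ because $r^-$ and $r^+$ are regular. They form a chain by (1), since $i\le G$. The type of this chain does not depend on $i$, and the gaps next to $I(r,\ell)$ exceed $g$. These $D$ chains form a fan, a contradiction.

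**Step 3: proof of part 1.** By (2) and (4),
$$\sum_{I\in\mathcal J}\big\lfloor\big||I|-n/2\big|\big\rfloor\le n\big(|\mathcal J|-w(\mathcal J)\big)\le kmn.$$
At least $n/2$ columns are full. In one of them, therefore, every $h_a$ is within $2km+1$ of $n/2$. By Step 1, $h_a=n/2+O(m)$ in all full columns. Since $r^+-r\le u$ and $r-r^-\le u$, part 1 follows from (6).

**Step 4: proof of part 2.** Assign to each arc an index $a$ satisfying (6), and refine the fixed partition by this index. This gives at most $kK$ antichains.

Let $I(r,\ell)$ and $I(z,\ell')$ lie in one part, with index $a$, where $r<z\le r+n$. Let $u(r,z)$ count the irregular columns strictly between $r$ and $z$. We claim that
$$\ell'-\ell\le u(r,z)+2G+2.\tag{7}$$
If no column strictly between them is regular, then (1) gives $\ell'-\ell\le z-r-1=u(r,z)$. Otherwise $r^+\le z^-$, and (6) gives
$$\ell'-\ell\le(r^+-r)+\big(h_a(z^-)-h_a(r^+)\big)+(z-z^-)+2G.$$
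All columns in the open intervals $(r,r^+)$ and $(z^-,z)$ are irregular. By (5), the difference $h_a(z^-)-h_a(r^+)$ is at most the number of irregular columns in $(r^+,z^-)$. This proves (7).

Now take any $s$ arcs from one part, and apply (7) to cyclically consecutive pairs. The positive differences sum to at most $u+(2G+2)s$, so the variation is $O(m+s)$. ∎

## 4. Proof of Theorem 5

Discarding at most $N/n$ sets, we assume that all members of $\mathcal F$ have size in $\Lambda$. Fix the witness sets of Lemma 6.

Let $\pi:\mathbb Z_n\to[n]$ be a uniformly random bijection, and let $\mathcal I$ be the family of arcs $I$ with $\pi(I)\in\mathcal F$. A given $\ell$-set is the image of an arc with probability $n/\binom n\ell$. Therefore
$$\mathbb E\,w(\mathcal I)=n|\mathcal F|/N.\tag{8}$$

### Long steps

Let $E_1$ be the event that $\pi(J)\in W_{\tau,a,b}(\pi(I))$ for some type $\tau$, some long step $(a,b)$, and some comparable arcs $I,J$ of lengths $\ell_a,\ell_b$. Given $\pi(I)$, the set $\pi(J)$ is uniform on $\Gamma_b(\pi(I))$. Hence
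$$\Pr(E_1)\le n^k\cdot2k\cdot n^2\cdot n^{-q}=O(n^{-2}).$$

Outside $E_1$, the image of every $k$-chain in $\mathcal I$ has a marked short step. In particular, $\mathcal I$ then has no chain of more than $K$ arcs, since such a chain contains a $k$-chain whose steps are all long.

### Short steps

A *kind* is a tuple $\kappa=(a,b,\sigma,j)$, where $(a,b)$ is a step, $\sigma\in\{0,1\}$, and $j$ is an integer with $-g<j\le g$. There are at most $8kg$ kinds.

A *test* is a triple $(\kappa,\tau,r)$, where $r\in\mathbb Z_n$ and $(a,b)$ is short for the type $\tau$. Its *base* is the arc $I=I(r,\ell_a)$. Its *probe* is the position $x=r-\sigma\ell_a+j$. The test *succeeds* if
$$\pi(x)\in W_{\tau,a,b}(\pi(I)).$$

Suppose an arc $J$ is comparable with $I$ and their lengths differ by at most $g$. Then every position of $I\triangle J$ has the form $r-\sigma\ell_a+j$ as above. So, outside $E_1$, every chain of type $\tau$ in $\mathcal I$ yields a successful test $((a,b,\sigma,j),\tau,r)$ whose base is the $a$-th arc of the chain.

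Call a list of tests *admissible* if the tests have the same kind, and their probes are distinct and lie among $\lceil n/10\rceil$ consecutive positions.

**Lemma 8.** *The probability that all tests in a fixed admissible list of length $s$ succeed is at most $(4gM/n)^s$.*

*Proof.* Suppose first that $j\ge1$. For each test, either the base or its complement is a cyclic interval $I'$ ending at $x-j$. All these intervals and all the probes lie in one interval of length at most
$$\lceil n/10\rceil+g+n/2+n^{2/3}\le3n/4,$$
in which each $I'$ precedes its own probe.

Reveal $\pi$ along this interval from left to right. When a probe is reached, $\pi(I')$ is known, and hence so is the relevant witness set. That set has at most $gM$ elements, while at least $n/4$ values of $\pi$ remain available. So the test succeeds with conditional probability at most $4gM/n$. The probes are distinct, so these bounds multiply.

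If $j\le0$, then the base or its complement begins at $x-j+1$. Reveal $\pi$ from right to left instead. ∎

Let $E_2$ be the event that there are $R$ successful tests of the same kind and type whose values of $r$ are distinct and lie among $D$ consecutive positions. Such a list is admissible. If $M\le\sqrt n$, Lemma 8 gives
$$\Pr(E_2)\le8kg\cdot n^{k+1}2^D(4gM/n)^R=O(n^{-2}).$$

Outside $E_1\cup E_2$, the family $\mathcal I$ contains no fan. Indeed, each of the $D=8kgR$ chains of a fan would yield a successful test with $a\ne p$. Some $R$ of these tests would have the same kind, and $E_2$ would occur.

### Selecting tests

Put $\alpha=1/\big(240kg(kK)^k\big)$.

**Lemma 9.** *Suppose $E_1$ does not occur, $m=m(\mathcal I)\ge1$, and $\mathcal I$ is partitioned into at most $kK$ antichains. Let $s=\lceil\alpha m\rceil$. Then there is an admissible list of successful tests $(\kappa,\tau_i,r_i)$, $i=1,\dots,s$, such that:*

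* *$r_1,\dots,r_s$ are distinct and in cyclic order;*
* *for each $a\in[k]$, the $a$-th entries of $\tau_1,\dots,\tau_s$ are the lengths of $s$ distinct arcs from one part, in cyclic order.*

*Proof.* Take $m$ disjoint $k$-chains. By pigeonhole, we can keep at least $m/(kK)^k$ of them so that, for each $a$, their $a$-th arcs lie in one part. Each top arc misses at least $n/3$ positions. So some position is missed by the top arcs of at least a third of these chains. Keep those chains and cut the circle at that position. All their arcs are now intervals on a line.

For each $a$, sort the $a$-th arcs from left to right. They form an antichain, so their left ends and their right ends give the same order. Each $a$-th arc lies inside the $(a+1)$-th arc of its own chain. Consequently, the $i$-th smallest left end among the $(a+1)$-th arcs is at most the $i$-th smallest left end among the $a$-th arcs. The reverse inequality holds for right ends. So, for each $i$, the $i$-th arcs of the $k$ sorted lists are nested. They are distinct because the original chains were disjoint.

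We now have disjoint $k$-chains that are ordered from left to right in every coordinate. Each yields a successful test. Keep the most common kind, losing a factor of at most $8kg$. The bases of these tests are distinct members of an antichain, so they have distinct left ends and distinct right ends. Hence the probes are distinct.

Finally, cover the circle by ten intervals of length $\lceil n/10\rceil$, and keep the tests whose probes lie in the most popular one. At least $\alpha m$ tests remain. Take $s$ of them, in order. ∎

### The union bound

We use the fact that at most $2^p\binom{V+p}{p}$ vectors in $\mathbb Z^p$ have $\ell_1$-norm at most $V$.

*Proof of part 1.* Define a random variable $S$ as follows. If neither $E_1$ nor $E_2$ occurs and $w(\mathcal I)>(k-1)n$, put $S=\lceil\alpha m(\mathcal I)\rceil$. Otherwise put $S=0$. By (3), and since there are at most $n^2$ arcs,
$$\mathbb E\,w(\mathcal I)\le(k-1)n+\frac k\alpha\,\mathbb ES+O(1).\tag{9}$$

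Suppose $S=s\ge1$, so that $m=O(s)$. Apply Lemma 9 to the partition given by Lemma 7. We obtain an admissible list of $s$ successful tests in which every entry of $\tau_1$ is $n/2+O(s)$ and
$$\sum_{i<s}\|\tau_{i+1}-\tau_i\|_1=O(s).$$

For such a list there are at most $8kg$ choices of the kind and at most $s\binom ns$ choices of $(r_1,\dots,r_s)$. There are $O(s^k)$ choices of $\tau_1$, and $2^{O(s)}$ choices of the successive differences of the types. In total there are at most $2^{O(s)}\binom ns$ lists. By Lemma 8,
$$\Pr(S=s)\le2^{O(s)}\binom ns\Big(\frac{4gM}n\Big)^s\le\Big(\frac{C_1M}{s}\Big)^s$$
for some $C_1=C_1(k)$. Therefore $\mathbb ES\le2C_1M+\sum_{s\ge1}s2^{-s}=O(M)$. Part 1 follows from (8) and (9).

*Proof of part 2.* Define $S$ in the same way, but without reference to $E_2$. Then (9) still holds. Apply Lemma 9 to any partition of $\mathcal I$ into at most $K$ antichains, and use only the fact that variations are at most $2n$. Necessarily $s\le n$, and the number of possible lists is at most
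$$8kg\cdot s\binom ns\cdot n^k\cdot2^{ks}\binom{2kn+ks}{ks}.$$
Lemma 8 now gives
$$\Pr(S=s)\le n^k\Big(C_2\Big(\frac ns\Big)^{k+1}\frac Mn\Big)^s$$
for some $C_2=C_2(k)\ge1$. Put $s_0=n(2C_2M/n)^{1/(k+1)}$, so that $s_0\ge\sqrt n$. For $s\ge s_0$ the last bound is at most $n^k2^{-s}$. Hence $\mathbb ES\le s_0+O(1)$, and part 2 follows from (8) and (9). ∎

## 5. Embedding the tree

Consider a long step with gap $d$ in a spread chain, so that $g<d\le n^{2/3}$. If $B$ is uniform on $\Gamma_b(A)$, then $A\triangle B$ is a uniform $d$-subset of a set of size at least $n/3$. Thus (S2) implies, for every $Y\subseteq[n]$ and every integer $j\ge1$,
$$\Pr\big(|\Delta_{ab}\cap Y|\ge j\ \big|\ F_a=A\big)\le n^q\binom dj\Big(\frac{3|Y|}n\Big)^j.\tag{10}$$

A long step may still be forced to use a few particular elements. The next lemma separates those elements from the ones used by short steps.

**Lemma 10.** *There is $\gamma=\gamma(k)\in(0,1)$ with the following property. If $\mathcal F$ has an $M$-spread chain, then there are a set $Z\subseteq[n]$ and a random chain in $\mathcal F$ of the same type such that:*

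1. *(S1), (S2) and (10) hold with their right-hand sides multiplied by $1/\gamma$;*
2. *$\Delta_{ab}\subseteq Z$ for every short step;*
3. *$\Pr(y\in\Delta_{ab}\mid F_a=A)=O(n^{-1/6})$ for every long step, every $y\in Z$, and every possible value $A$ of $F_a$.*

*Proof.* Start with the $M$-spread chain. For a long step $(a,b)$ and a possible value $A$ of $F_a$, let $H_{ab}(A)$ consist of the $\lfloor n^{1/6}\rfloor$ elements $y$ with the largest values of $\Pr(y\in\Delta_{ab}\mid F_a=A)$. Put $j=6q+2$. By (10),
$$\Pr\big(|\Delta_{ab}\cap H_{ab}(A)|\ge j\ \big|\ F_a=A\big)\le n^q(3n^{-1/6})^j=O(n^{-1/3}).\tag{11}$$
So the conditional expectation of $|\Delta_{ab}\cap H_{ab}(A)|$ is $O(1)$. By the choice of $H_{ab}(A)$,
$$\Pr(y\in\Delta_{ab}\mid F_a=A)=O(n^{-1/6})\qquad\text{for all }y\notin H_{ab}(A).\tag{12}$$

Let $U$ be the union of the sets $\Delta_{ab}$ over the short steps. Let $V$ be the union of the sets $\Delta_{ab}\cap H_{ab}(F_a)$ over the long steps. Successive differences in a chain are disjoint, so $U\cap V=\emptyset$. We always have $|U|\le kg$. By (11), $|V|\le2kj$ with probability at least $1/2$.

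For an independent uniformly random $Z\subseteq[n]$, the event
$$\mathcal E=\{U\subseteq Z,\ V\cap Z=\emptyset\}$$
therefore has probability at least $\beta=2^{-1-kg-2kj}$. Fix $Z$ with $\Pr(\mathcal E)\ge\beta$, and regard $\mathcal E$ as a set of chains.

Put $\gamma=\beta/(2k)$. As long as some pair $(a,A)$ satisfies
$$0<\Pr(\mathcal E,\ F_a=A)<\gamma\Pr(F_a=A),$$
delete from $\mathcal E$ all chains with $F_a=A$. Each pair is used at most once, so the total probability deleted is at most $k\gamma<\beta$.

Condition on the remaining event. Conditional probabilities given $F_a=A$ grow by a factor of at most $1/\gamma$, which proves part 1. Part 2 holds because $U\subseteq Z$. For part 3, an element of $Z\cap H_{ab}(A)$ never lies in $\Delta_{ab}$ when $F_a=A$, because $V\cap Z=\emptyset$. For the other elements of $Z$, use (12). ∎

**Proposition 11.** *Let $T,c,k,t$ be as in Theorem 1, let $x_0\in T$, and let $n\ge n_0(k,t)$. Suppose $\mathcal F$ has an $M$-spread chain, where $2gkt/\gamma\le M\le n$. Then, for some $A\in\mathcal F$, there are at least $2^{-kt-1}(\gamma M)^{t-1}$ $c$-embeddings $\phi$ with $\phi(x_0)=A$.*

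*Proof.* Subdivide each cover relation $x<y$ of $T$ by $c(y)-c(x)-1$ new elements. We get a tree poset $T^*$ with at most $kt$ edges, which contains $T$ as an induced subposet. The function $c$ extends to $T^*$ so that it increases by exactly one along each cover relation.

Take $Z$ and $(F_1,\dots,F_k)$ from Lemma 10. Define a random map $\phi:T^*\to\mathcal F$ by the standard construction of a tree-indexed Markov chain. Choose a root $v_0$, and give $\phi(v_0)$ the law of $F_{c(v_0)}$. For a child $v$ of an exposed vertex $u$, sample $\phi(v)$ afresh from the law of $F_{c(v)}$ given $F_{c(u)}=\phi(u)$. The probability of a possible outcome $(A_v)$ is
$$\frac{\prod_{uv\in E(T^*)}\Pr(F_{c(u)}=A_u,\ F_{c(v)}=A_v)}{\prod_{v\in T^*}\Pr(F_{c(v)}=A_v)^{\deg(v)-1}}.$$
So the law of $\phi$ does not depend on the root or on the order of exposure.

The map $\phi$ always preserves order and satisfies $|\phi(v)|=\ell_{c(v)}$. For an edge $e=uv$, put $\Delta_e=\phi(u)\triangle\phi(v)$. Call $e$ short or long according to the step $(c(u),c(v))$. Call $\phi$ *good* if every $\Delta_e$ has a *private element*, that is, one lying in no $\Delta_f$ with $f\ne e$.

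**A good map is an induced embedding.** Suppose $x\not\le y$. Then the path from $x$ to $y$ traverses some edge downwards, say from $u$ to $v$. The private element of this edge lies in $\phi(u)\setminus\phi(v)$, and its membership does not change along any other edge. So it lies in $\phi(x)\setminus\phi(y)$.

We now bound the probability that $\phi$ is good, using three estimates.

**(i) Two short edges.** Expose the tree from any root. When a short edge $e$ is reached, the differences of the earlier short edges contain at most $gkt$ elements in total. By Lemma 10(1), $\Delta_e$ meets them with conditional probability at most $gkt/(\gamma M)\le1/2$. So the differences of the short edges are pairwise disjoint with probability at least $2^{-kt}$.

**(ii) A short edge and a long edge.** Let $e$ be short and $f$ long. Root the tree at an end of $e$, and expose $e$ first. Then $\Delta_e$ is a known subset of $Z$ of size at most $g$. By Lemma 10(3),
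$$\Pr(\Delta_e\cap\Delta_f\ne\emptyset)=O(n^{-1/6}).$$

**(iii) A long edge and all other edges.** Let $e=uv$ be long, with gap $d\ge6q+1$. Let $Y_u$ be the union of the sets $\Delta_f$ over the edges $f$ in the component of $T^*-e$ containing $u$. Define $Y_v$ in the same way. Root the tree at $u$ and expose the component of $u$ first. Since $|Y_u|\le ktn^{2/3}$, inequality (10) and Lemma 10(1) give
$$\Pr\big(|\Delta_e\cap Y_u|\ge d/2\big)\le\gamma^{-1}n^q\big(12kt\,n^{-1/3}\big)^{d/2}=O_{k,t}(n^{-1/6}).$$
The same bound holds for $Y_v$. If both intersections have size less than $d/2$, then $\Delta_e$ has a private element.

Subtract the failure probabilities in (ii) and (iii), summed over all edges and pairs of edges, from the bound in (i). This shows that $\phi$ is good with probability at least
$$2^{-kt}-O_{k,t}(n^{-1/6})\ge2^{-kt-1}.$$
The same lower bound therefore holds conditionally on $\phi(x_0)=A$ for some $A\in\mathcal F$.

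It remains to count. Every transition takes any given value with probability at most $1/(\gamma M)$. For short steps this follows from (S1) and Lemma 10(1), since differences are nonempty. For long steps it follows from (S2) and Lemma 10(1), since $|\Gamma_b(\cdot)|\ge n^{q+1}$ and $M\le n$.

Root the tree at $x_0$. Given $\phi(x_0)=A$, each possible restriction $\phi|_T$ then has probability at most $(\gamma M)^{-(t-1)}$. Hence the good maps with $\phi(x_0)=A$ have at least $2^{-kt-1}(\gamma M)^{t-1}$ distinct restrictions to $T$. Each restriction is a $c$-embedding. ∎

**Proof of Theorem 1.** Put $M=2gkt/\gamma$ and $C_k=2gkC/\gamma$, with $C$ from Theorem 5. For large $n$ we have $M\le\sqrt n$. By Theorem 5(1), $\mathcal F$ has an $M$-spread chain. Proposition 11 gives a $c$-embedding. ∎

**Proof of Theorem 4.** Choose $\eta\in(0,1)$ with $C\eta^{1/(k+1)}<\varepsilon/2$. Put $M=\eta n$ and fix $x_0\in T$. By Theorem 5(2) and Proposition 11, every family of at least $(k-1+\varepsilon/2)N$ sets has a member $A$ that is the image of $x_0$ in at least $2^{-kt-1}(\gamma\eta n)^{t-1}$ $c$-embeddings.

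Delete $A$ and repeat. This can be done at least $\varepsilon N/2$ times. Embeddings found in different rounds differ at $x_0$. So we may take $\delta=\varepsilon\,2^{-kt-2}(\gamma\eta)^{t-1}$. ∎
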